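\documentclass[10pt, twoside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{ques*}{Questions}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\id{{\rm id}}
\def\vol{{\rm vol}}
\def\grad{{\rm grad}\,}

\title[Taut foliations, Euler flows, and stable hypersurfaces]{Taut foliations, steady Euler flows, and stable hypersurfaces under topological conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\thispagestyle{plain}

\begin{abstract}
We show that the existence of a metric for which the leaves of a smooth foliation are minimal is not a topological invariant in any codimension greater than one.
In dimension three this remains true for volume preserving flows and volume preserving conjugacies.
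Every closed contact three-manifold carries a Reeb flow which solves the stationary Euler equations, and which is conjugate in this sense to a smooth flow that is neither geodesible nor a steady Euler flow for any metric of class $C^2$.

We also construct a Hamiltonian homeomorphism of $\R^4$ that maps a smooth stable hypersurface onto a smooth hypersurface that is not stable.
In the conservative examples the conjugacy can be given any finite degree of differentiability, with a corresponding change in the class of excluded metrics.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
A foliation of a closed manifold is called \emph{taut} if its leaves are minimal for some Riemannian metric.
A nowhere vanishing vector field $X$ whose orbits form a taut foliation is called \emph{geodesible}.
By work of D.~Sullivan \cite{sullivan:fgc78} and H.~Gluck \cite{gluck:dbg80}, this happens precisely when there is a one-form $\beta$ with
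\begin{equation} \label{eqn:adapted}
	\beta (X) > 0, \hspace{1cm} \iota_X d\beta = 0.
\end{equation}
The same condition appears in two other subjects.
A hypersurface of a symplectic manifold is \emph{stable} if its characteristic foliation admits such a form \cite{hofer:sih94, cieliebak:fss15}.
A divergence-free field on a three-manifold that admits one solves the stationary Euler equations
\begin{equation} \label{eqn:euler}
	\nabla_X X = - \grad p, \hspace{1cm} {\rm div}\, X = 0
\end{equation}
for a suitable metric \cite{etnyre:cth00, cieliebak:nse17}.

There is considerable evidence that these properties depend only on the topology of the leaves.
They have homological characterizations, due to Sullivan \cite{sullivan:fgc78, sullivan:hcf79} for tautness, and to D.~Peralta-Salas, A.~Rechtman, and F.~Torres de Lizaur \cite{peralta:cse21} for Euler flows.
A.~Haefliger \cite{haefliger:srf80} showed that tautness depends only on the holonomy pseudogroup.
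It is a topological invariant in codimension one \cite{sullivan:hcf79}, and also within the class of Riemannian foliations, by theorems of X.~Masa \cite{masa:dmr92} and of A.~El Kacimi Alaoui and M.~Nicolau \cite{elkacimi:tib93}.
Moreover, several related objects whose definitions involve derivatives are now known to be preserved by homeomorphisms.
Among them are the characteristics of a hypersurface \cite{opshtein:crc09}, the helicity of a nonsingular flow \cite{edtmair:ueh25}, and the Liouville structure of a hypertaut foliation \cite{bowden:til25}.
This leads to the following questions.

\begin{ques*}
(i) If a smooth foliation is homeomorphic to a smooth taut foliation, is it taut?

(ii) If a smooth divergence-free field is conjugate to a steady Euler flow by a volume preserving homeomorphism, is it a steady Euler flow for some metric?

(iii) If a symplectic homeomorphism maps a smooth stable hypersurface onto a smooth hypersurface, is the image stable?
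\end{ques*}

The formulation is ours, and we have not found answers in the literature.
All three answers are negative.
Throughout, smooth means $C^\infty$, and conjugacies preserve time.
A \emph{$C^k$-diffeomorphism} is a homeomorphism if $k = 0$.

\begin{theo} \label{thm:euler}
Let $(M,\xi)$ be a closed connected cooriented contact three-manifold, and $k \ge 0$ an integer.
There are a smooth volume form $\mu$, smooth nowhere vanishing vector fields $X$ and $Y$ with $\iota_X \mu$ and $\iota_Y \mu$ exact, and a $\mu$-preserving $C^k$-diffeomorphism $h$ that conjugates the flow of $X$ to the flow of $Y$, with the following properties.
\begin{enumerate}
\item $X$ is the Reeb vector field of a contact form for $\xi$. It is a unit geodesic field, and solves \eqref{eqn:euler}, for a smooth metric with volume form $\mu$.
\item There is no metric of class $C^{k + 2}$ for which the orbits of $Y$ are geodesics. There is no such metric for which $Y$, or a multiple of $Y$ by a positive function of class $C^{k + 2}$, solves \eqref{eqn:euler}.
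\end{enumerate}
\end{theo}

Every closed oriented three-manifold carries a contact structure, so there is no restriction on $M$.
For $k \ge 1$, the field $Y$ is a geodesic Euler flow for the push-forward metric, which is of class $C^{k - 1}$.
Thus the existence of a metric of high finite regularity does not imply the existence of a smooth one.

\begin{theo} \label{thm:stable}
For every $k \ge 0$ there are a smoothly embedded stable three-sphere $\Sigma \subset \R^4$, and a $C^k$-diffeomorphism $\Phi$ of $\R^4$, such that $\Phi (\Sigma)$ is a smooth hypersurface that is not stable.
The map $\Phi$ is the $C^k$-limit of Hamiltonian diffeomorphisms supported in a fixed compact set.
\end{theo}

If the conjugacy is not required to preserve volume, a shorter argument applies to an isometric flow, and excludes metrics of class $C^1$ as well.

\begin{theo} \label{thm:isometric}
There is a smooth vector field on $S^3$ whose flow is topologically conjugate to a linear flow $(w_1, w_2) \mapsto (e^{2 \pi i s} w_1, e^{2 \pi i \nu s} w_2)$, and whose orbits are not geodesics for any metric of class $C^1$.
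\end{theo}

Taking products gives a complete answer to the first question.

\begin{cor} \label{cor:taut}
Let $p, q \ge 1$.
Among smooth oriented and cooriented foliations of dimension $p$ and codimension $q$ on closed connected manifolds, tautness is invariant under leaf preserving homeomorphisms if and only if $q = 1$.
For $q \ge 2$ it is not invariant under volume preserving $C^k$-diffeomorphisms for any finite $k$.
\end{cor}

The closest earlier work concerns perturbations of stable hypersurfaces.
K.~Cieliebak, U.~Frauenfelder, and G.~Paternain \cite{cieliebak:sno10} showed that stability is not an open condition.
Cieliebak and E.~Volkov \cite{cieliebak:fss15} and R.~Cardona \cite{cardona:sno23} produced unstable hypersurfaces in dimension four from flows with too few first integrals.
We use their basic observation: in dimension three, the ratio of $d\beta$ to an invariant transverse area form is a first integral.
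The task here is to remove all differentiable first integrals without changing the topological conjugacy class.
We do so in a thickened torus, and arrange in advance that there are no first integrals elsewhere.
The underlying phenomenon is that of a smooth cocycle over a Liouville rotation whose transfer function is continuous but not smooth, as in H.~Furstenberg \cite{furstenberg:set61} and V.~V.~Kozlov \cite{kozlov:str96}.
We localize it by the conjugation method of D.~V.~Anosov and A.~Katok \cite{anosov:nes70}.
The one deep result needed is the closing lemma of K.~Irie \cite{irie:dep15}.

Section~\ref{sec:adapted} contains an obstruction to \eqref{eqn:adapted}.
In Section~\ref{sec:torus} we deform a linear flow on a thickened torus, and in Section~\ref{sec:reeb} we build a Reeb flow around it and prove Theorem~\ref{thm:euler}.
Section~\ref{sec:hypersurfaces} carries the construction over to $\R^4$.
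Theorem~\ref{thm:isometric} and Corollary~\ref{cor:taut} are proved in Sections~\ref{sec:isometric} and~\ref{sec:higher}.

\section{Adapted one-forms and first integrals} \label{sec:adapted}

\begin{dfn}
A one-form $\beta$ of class $C^1$ is \emph{adapted} to a vector field $X$ if it satisfies \eqref{eqn:adapted}.
A \emph{first integral} of $X$ is a function that is constant along its orbits.
\end{dfn}

If $g$ is a metric and $Z$ a vector field, both of class $C^1$, and $\beta = g (Z, \cdot)$, then
\begin{equation} \label{eqn:acceleration}
	g (\nabla_Z Z, \cdot) = \iota_Z d\beta + \tfrac{1}{2} \, d |Z|^2.
\end{equation}
The next lemma is standard.

\begin{lemma} \label{lem:metric}
Let $X$ be a smooth nowhere vanishing vector field on a connected three-manifold.
\begin{enumerate}
\item Suppose $X$ preserves a volume form $\mu$, and $\beta$ is a smooth adapted form with $\beta (X) = 1$.
Then $X$ is a unit field with $\nabla_X X = 0$ for a smooth metric with volume form $\mu$.
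\item If the orbits of $X$ are geodesics for a metric of class $C^r$, $r \ge 1$, then $X$ has an adapted form of class $C^r$.
\item The same conclusion holds if a positive multiple $Z$ of $X$ of class $C^r$ solves \eqref{eqn:euler} for a metric of class $C^r$, provided all first integrals of $X$ of class $C^r$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), declare $X$ to be a unit vector orthogonal to $\ker \beta$, and choose a metric on $\ker \beta$ with area form $\iota_X \mu$.
Then apply \eqref{eqn:acceleration}.
For (2), apply \eqref{eqn:acceleration} to $Z = X / |X|$.
In (3) we obtain $\iota_Z d\beta = - dB$ with $B = p + \frac{1}{2} |Z|^2$.
So $B$ is a first integral of class $C^r$, and is therefore constant.
\end{proof}

The following obstruction is a variant of an argument in \cite{cieliebak:fss15}.

\begin{lemma} \label{lem:obstruction}
Let $Y$ be a smooth nowhere vanishing vector field on a closed connected three-manifold, with $\iota_Y \mu = d\lambda$ for a volume form $\mu$ and a smooth one-form $\lambda$.
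Let $k \ge 0$, and assume that
\begin{enumerate}
\item all first integrals of $Y$ of class $C^{k + 1}$ are constant, and
\item there are invariant probability measures $m_+$ and $m_-$, with compact supports in one simply connected open set $U$, such that $\pm \int \lambda (Y) \, dm_\pm > 0$.
\end{enumerate}
Then $Y$ has no adapted form of class $C^{k + 2}$.
\end{lemma}

\begin{proof}
Let $\beta$ be such a form.
The two-forms annihilated by $Y$ form a line bundle, so $d\beta = F \, d\lambda$ with $F$ of class $C^{k + 1}$.
Differentiating gives $0 = dF \wedge \iota_Y \mu = dF (Y) \, \mu$.
Hence $F$ is constant, and $\beta = F \lambda + du$ on $U$.
The function $du (Y)$ has integral zero for both measures.
Thus
	\[ 0 < \int \beta (Y) \, dm_\pm = F \int \lambda (Y) \, dm_\pm \]
for both signs, which is impossible.
\end{proof}

\section{Linear flows on a thickened torus} \label{sec:torus}
Fix $z_0 < z_1$.
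Let $A = (\R / \Z)^2 \times [z_0, z_1]$, with coordinates $(t, \theta, z)$, the flat metric, and the volume form $dt \wedge dz \wedge d\theta$.
For a function $H$ on $A$ put
	\[ Y_H = \partial_t + H_z \, \partial_\theta - H_\theta \, \partial_z. \]
In particular $X_\nu = Y_{\nu z} = \partial_t + \nu \, \partial_\theta$.
We have
\begin{equation} \label{eqn:primitive}
	\iota_{Y_H} (dt \wedge dz \wedge d\theta) = d \big( z \, d\theta + (1 - H) \, dt \big).
\end{equation}

\begin{prop} \label{pro:torus}
For every $k \ge 0$ there are an irrational number $\nu \in (0,1)$, a smooth function $H$ on $A$, and a $C^k$-diffeomorphism $h$ of $A$, such that
\begin{enumerate}
\item $H - \nu z$ vanishes to infinite order along $\partial A$,
\item $h$ and $h^{-1}$ are $C^k$-limits of volume preserving diffeomorphisms compactly supported in the interior of $A$,
\item $h$ conjugates the flow of $X_\nu$ to the flow of $Y_H$, and
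\item every first integral of $Y_H$ of class $C^{k + 1}$ is constant.
\end{enumerate}
\end{prop}

We first describe one step of the construction.
Equip $A \times \R$, with last coordinate $\tau$, with the symplectic form $\Omega = d\tau \wedge dt + dz \wedge d\theta$.
Hamiltonian vector fields are defined by $\iota_{X_K} \Omega = - dK$.
The field of $\tau + H$ then projects to $Y_H$.
Write $K_\nu = \tau + \nu z$.

Let $r \in (0,1)$ be rational, $Q$ a positive integer with $Q r \in \Z$, and $\chi \colon (z_0, z_1) \to [0,1]$ a smooth function with compact support.
Put $\epsilon = Q^{- k - 1/2}$ and
\begin{equation} \label{eqn:block}
	G = - \frac{\epsilon}{2 \pi Q} \, \chi (z) \sin \big( 2 \pi Q (\theta - r t) \big).
\end{equation}
The time-one map $\hat g$ of $G$ covers a volume preserving diffeomorphism $g$ of $A$, compactly supported in the interior.
It has the following properties.
\begin{itemize}
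\item[(a)] For fixed $r$ and $\chi$, the field $X_G$ is $O (Q^{-1/2})$ in the $C^k$-norm.
Hence $g^{\pm 1} \to \id$ in $C^k$ as $Q \to \infty$.
Moreover $\hat g$ changes $\tau$ by at most $\epsilon$.
\item[(b)] If $\chi = 1$ on $[z - \epsilon, z + \epsilon]$, then
	\[ g (t, \theta, z) = \big( t, \theta, z + \epsilon \cos (2 \pi Q (\theta - r t)) \big). \]
\item[(c)] $G$ Poisson commutes with $K_r$. Since $K_\nu = K_r + (\nu - r) z$, for every $\nu$ we get
	\[ K_\nu \circ \hat g^{-1} = K_\nu + (\nu - r) (z \circ g^{-1} - z). \]
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pro:torus}]
Choose compact intervals $I_n$ that increase to $(z_0, z_1)$, and cutoff functions $\chi_n$ equal to $1$ on $I_n$.
We define inductively maps $g_n$ as above, their compositions $h_n = g_1 \circ \cdots \circ g_n$, numbers $\delta_n > 0$, and nested compact intervals $J_n \subset (0,1)$ of positive length.
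Start with $h_0 = \id$, $\delta_0 = 1$, and any $J_0$.

Suppose stage $n - 1$ is complete.
Let $L_n \ge 1$ be a Lipschitz constant for $h_{n - 1}^{\pm 1}$, so large that $\| F \circ h_{n - 1} \|_{C^{k + 1}} \le L_n \| F \|_{C^{k + 1}}$ for all $F$.
Pick a rational $r_n$ in the interior of $J_{n - 1}$.
By (a), we can choose $Q_n$ with $Q_n r_n \in \Z$ so large that
\begin{equation} \label{eqn:choices}
	Q_n^{1/2} \ge n L_n^2, \hspace{1cm} d_{C^k} (h_n^{\pm 1}, h_{n - 1}^{\pm 1}) \le 2^{-n} \min_{j < n} \delta_j.
\end{equation}
Here $g_n$ is defined by $r_n$, $Q_n$, and $\chi_n$.
Put
	\[ \epsilon_n = Q_n^{- k - 1/2}, \hspace{.7cm} \delta_n = \frac{\epsilon_n}{n L_n}, \hspace{.7cm} u_n = (z \circ g_n^{-1} - z) \circ h_{n - 1}^{-1}. \]
Finally choose $J_n \subset J_{n - 1}$ so close to $r_n$ that
	\[ |\nu - r_n| \cdot \| u_n \|_{C^n} \le 2^{-n} \quad \text{for all } \nu \in J_n, \]
and so that $J_n$ misses the $n$-th term of a fixed enumeration of the rationals.
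This completes stage $n$.

Let $\nu \in \bigcap J_n$.
This number is irrational.
By \eqref{eqn:choices}, the maps $h_n$ and their inverses converge in $C^k$ to mutually inverse maps $h$ and $h^{-1}$, and
\begin{equation} \label{eqn:tail}
	d_{C^0} (h, h_n) \le \delta_n.
\end{equation}
Let $\hat h_n = \hat g_1 \circ \cdots \circ \hat g_n$.
By (c) and induction,
\begin{equation} \label{eqn:hamiltonians}
	K_\nu \circ \hat h_n^{-1} = \tau + H_n, \hspace{1cm} H_n = \nu z + \sum_{j \le n} (\nu - r_j) \, u_j.
\end{equation}
Since $\hat h_n$ is symplectic, $(h_n)_* X_\nu = Y_{H_n}$.
The functions $H_n$ converge in $C^\infty$ to a function $H$, and each $u_j$ has compact support in the interior of $A$.
Statements (1), (2), and (3) follow.

It remains to prove (4).
Let $F$ be a first integral of $Y_H$ of class $C^{k + 1}$.
Since $\nu$ is irrational, $F \circ h = \varphi (z)$ for some function $\varphi$.
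Fix $z \in (z_0, z_1)$, and let $n$ be so large that $[z - \epsilon_n, z + \epsilon_n] \subset I_n$.
Implied constants below depend only on $F$ and $k$.

\emph{The case $k = 0$.}
Fix a point $y$ on the torus $T_z$ at height $z$.
Put $x_n = h_{n - 1} (y)$ and $\rho_n = \epsilon_n / L_n$.
By (b), every point at a height in $[z - \epsilon_n, z + \epsilon_n]$ lies within distance $1 / Q_n$ of $g_n (T_z)$.
The image of this slab under $h_{n - 1}$ contains the ball of radius $\rho_n$ about $x_n$.
By \eqref{eqn:choices} and \eqref{eqn:tail}, every point of that ball lies within distance
	\[ L_n / Q_n + \delta_n \le 2 \rho_n / n \]
of $h (T_z)$.
So $F = \varphi (z) + O (\rho_n / n)$ on the ball.
Since $x_n \to h (y)$, $\rho_n \to 0$, and $dF$ is continuous, we conclude that $dF = 0$ at $h (y)$.
These points fill the interior of $A$.

\emph{The case $k \ge 1$.}
Now $\varphi$ is of class $C^1$.
Put $f_n = (F \circ h_{n - 1}) (0, \cdot, \cdot)$, and $\theta_j = j / (2 Q_n)$ for $0 \le j \le k + 1$.
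By (b), \eqref{eqn:tail}, and Taylor's formula,
\begin{align*}
	\varphi (z) &= f_n \big( \theta_j, z + (-1)^j \epsilon_n \big) + O (\delta_n) \\
	&= f_n (\theta_j, z) + (-1)^j \epsilon_n \, \partial_z f_n (0, z) + O \big( L_n \epsilon_n^2 + L_n \epsilon_n / Q_n + \delta_n \big).
\end{align*}
Multiply by $(-1)^j \binom{k + 1}{j}$ and sum over $j$.
The left-hand side contributes zero.
The first term on the right gives a difference of order $k + 1$, which is $O (L_n Q_n^{- k - 1}) = O (L_n \epsilon_n Q_n^{-1/2})$.
The second term gives $2^{k + 1} \epsilon_n \, \partial_z f_n (0, z)$.
Dividing by $\epsilon_n$ and using \eqref{eqn:choices}, we find $\partial_z f_n (0, z) = O (1 / n)$.
On the other hand, $\partial_z f_n (0, z) \to \varphi' (z)$, because $h_n \to h$ in $C^1$.
Thus $\varphi$ is constant.
\end{proof}

The only conditions imposed on $Q_n$, apart from $Q_n r_n \in \Z$, are lower bounds that depend on the earlier choices.
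We add further conditions of this kind in Section~\ref{sec:hypersurfaces}.

\section{Reeb flows and steady Euler flows} \label{sec:reeb}
A closed orbit is \emph{nondegenerate} if $1$ is not an eigenvalue of its linearized first return map.
We use the following form of Irie's theorem.

\begin{theo}[{\cite[proof of Lemma~3.1]{irie:dep15}}] \label{thm:irie}
Let $\alpha$ be a contact form on a closed connected three-manifold, $U$ a nonempty open set, and $u \ge 0$ a smooth function, not identically zero, with support in $U$.
Then for some $s \in [0,1]$ the form $(1 + s u) \alpha$ has a closed Reeb orbit that meets $U$.
\end{theo}

\begin{lemma} \label{lem:generic}
Let $\alpha$ be a contact form on a closed connected three-manifold $M$, and $C$ a closed set invariant under its Reeb flow.
There are arbitrarily $C^\infty$-small functions $f$, vanishing to infinite order along $C$, such that every $C^1$ first integral $F$ of the Reeb flow of $e^f \alpha$ satisfies $dF = 0$ on $M \setminus C$.
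\end{lemma}

\begin{proof}
The smooth functions that vanish to infinite order along $C$ form a Fr\'echet space $\mathcal F$.
For $f \in \mathcal F$, the Reeb fields of $\alpha$ and $e^f \alpha$ agree on $C$, so $C$ remains invariant.
Given a nonempty open set $U \subset M \setminus C$, let $\mathcal F_U$ consist of those $f \in \mathcal F$ for which $e^f \alpha$ has a nondegenerate closed Reeb orbit meeting $U$.
This set is open.

It is also dense.
Theorem~\ref{thm:irie} produces a closed orbit through $U$ by a small perturbation supported in $U$.
Multiply the resulting form by $e^v$, where $v$ is supported near a point of the orbit in $U$, and $v$ and $dv$ vanish along the orbit.
The orbit survives.
By the choice of the Hessian of $v$, its linearized return map can be moved to any nearby symplectic matrix, and so the orbit can be made nondegenerate.

By Baire's theorem, there is a dense set of $f \in \mathcal F$ for which the nondegenerate closed orbits are dense in $M \setminus C$.
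Along a closed orbit, $dF$ annihilates the Reeb field and is fixed by the linearized return map.
Hence it vanishes along every nondegenerate one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
\emph{Step 1. A solid torus.}
On the plane use the coordinates $z = \pi |w|^2$ and $\theta = (\arg w) / 2 \pi$.
Choose a knot transverse to $\xi$ inside an open ball $U \subset M$.
It has a tubular neighborhood in $U$ of the form $\R / \Z \times \{ z < 3 R \}$, with $R < 1/2$, on which $\xi = \ker (dt + z \, d\theta)$ as cooriented plane fields \cite{geiges:ict08}.
Fix $0 < z_0 < z_1 < R$, and let $\nu$, $H$, and $h$ be given by Proposition~\ref{pro:torus}.

After the radial change of coordinates $z \mapsto z / (1 - \nu z)$, we obtain a solid torus $V = \{ z \le R \} \subset U$, and a contact form $\alpha_0$ for $\xi$ with
	\[ \alpha_0 = z \, d\theta + (1 - \nu z) \, dt \quad \text{on } V. \]
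Write $V_0 = \{ z \le z_0 \}$ and $A = \{ z_0 \le z \le z_1 \}$, and let $M_1$ be the closure of $M \setminus (V_0 \cup A)$.

\emph{Step 2. An orbit of negative action.}
Choose $z_* \in (0, z_0)$ and an integer $N > 1 / z_*$.
Let $P \colon [0,R] \to (- \infty, 1)$ be smooth, equal to $\nu z$ on a neighborhood of $[z_0, R]$, with $P (z_*) = 0$ and $P' (z_*) = - N$.
Define
	\[ \lambda_0 = z \, d\theta + (1 - P (z)) \, dt \quad \text{on } V, \]
and $\lambda_0 = \alpha_0$ elsewhere.
On $V$ the kernel of $d\lambda_0$ is spanned by $\partial_t + P' (z) \, \partial_\theta$.
The circle $\gamma = \{ z = z_*, \ \theta = - N t \}$ is tangent to it, and
\begin{equation} \label{eqn:negative}
	\int_\gamma \lambda_0 = 1 - N z_* < 0.
\end{equation}

Choose $\kappa > 0$ with $1 + \kappa - P + z P' > 0$ on $[0, z_0]$, and put $c = 1 / (1 + \kappa)$.
Let $a \colon [z_0, z_1] \to \R$ be smooth with $a' > 0$, equal to $c z$ near $z_0$, and equal to $z$ near $z_1$.
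Define
	\[ \alpha_1 = \begin{cases} c \, (\lambda_0 + \kappa \, dt) & \text{on } V_0, \\ dt + a (z) (d\theta - \nu \, dt) & \text{on } A, \\ \alpha_0 & \text{on } M_1. \end{cases} \]
The formulas match near $z_0$ and $z_1$.
The coefficient of $dt \wedge dz \wedge d\theta$ in $\alpha_1 \wedge d\alpha_1$ is $c^2 (1 + \kappa - P + z P')$ on $V_0$, and $a'$ on $A$.
So $\alpha_1$ is a contact form.
Its Reeb field equals $X_\nu$ on $A$, and has $\gamma$ as a closed orbit, traversed in the direction of increasing $t$.

The form $\alpha_1$ is joined to $\alpha_0$ by a path of contact forms.
Indeed, first deform $P$ linearly to $\nu z$, keeping $\kappa$ fixed.
This gives $dt + a (z) (d\theta - \nu \, dt)$ on all of $V_0 \cup A$, with $a = c z$ on $V_0$.
Then deform $a$ linearly to $z$.

\emph{Step 3. The field $X$.}
Apply Lemma~\ref{lem:generic} to $\alpha_1$ and $C = A \cup \gamma$.
Put $\alpha = e^f \alpha_1$, and let $X$ be its Reeb field.
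Define
	\[ \lambda = \begin{cases} c^{-1} \alpha - \kappa \, dt & \text{on } V_0, \\ \lambda_0 & \text{on } A, \\ \alpha & \text{on } M_1. \end{cases} \]
For $f = 0$ this is $\lambda_0$.
In general $\eta = \lambda - \lambda_0$ is smooth, vanishes to infinite order along $C$, and is $C^\infty$-small if $f$ is.
We have $d\lambda = m \, d\alpha$, where the smooth positive function $m$ equals $1 / c$ on $V_0$, $1 / a'$ on $A$, and $1$ on $M_1$.

Put $\mu = \alpha \wedge d\lambda$.
This is a volume form, $\iota_X \mu = d\lambda$, and $\mu = dt \wedge dz \wedge d\theta$ on $A$.
The form $\alpha$ is adapted to $X$ with $\alpha (X) = 1$, so Lemma~\ref{lem:metric}(1) provides the metric in the theorem.
By Gray's theorem, $\ker \alpha$ is isotopic to $\xi$.
After moving all objects by a diffeomorphism at the end of the proof, we obtain statement (1).

\emph{Step 4. The field $Y$.}
Let $Y = Y_H$ on $A$ and $Y = X$ elsewhere.
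Let $\lambda' = \lambda - (H - \nu z) \, dt$ on $A$ and $\lambda' = \lambda$ elsewhere.
Both are smooth by Proposition~\ref{pro:torus}(1), and $\iota_Y \mu = d\lambda'$ by \eqref{eqn:primitive}.
Extended by the identity, $h$ is a $\mu$-preserving $C^k$-diffeomorphism that conjugates the flow of $X$ to that of $Y$.

Let $F$ be a first integral of $Y$ of class $C^{k + 1}$.
It is constant on $A$ by Proposition~\ref{pro:torus}(4).
Since $X = Y$ off $A$, the function $F$ is then also a first integral of $X$.
By the choice of $f$, its differential vanishes on $M \setminus C$.
Therefore $F$ is constant.

Let $m_-$ be the invariant probability measure on $\gamma$.
Since $\lambda' = \lambda_0$ along $\gamma$, inequality \eqref{eqn:negative} gives $\int \lambda' (Y) \, dm_- < 0$.
Let $m_+$ be the measure $dt \, d\theta$ on the torus $\{ z = z_1 \}$.
There $Y = X_\nu$ and $\lambda' (Y) = 1$.
Both measures are supported in $U$.
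By Lemma~\ref{lem:obstruction}, $Y$ has no adapted form of class $C^{k + 2}$.
Statement (2) now follows from parts (2) and (3) of Lemma~\ref{lem:metric}.
\end{proof}

\section{Stable hypersurfaces of $\R^4$} \label{sec:hypersurfaces}
On $\R^4 = \C^2$ put
	\[ \tau = \pi |w_1|^2, \quad t = \frac{\arg w_1}{2 \pi}, \quad z = \pi |w_2|^2, \quad \theta = \frac{\arg w_2}{2 \pi}. \]
The standard symplectic form is then $\Omega = d (\tau \, dt + z \, d\theta)$.
Take $R = 1/10$ and $0 < z_0 < z_1 < R$, and let $W = \{ z_0 \le z \le z_1 \} \subset \R^4$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\emph{Step 1. The map $\Phi$.}
Let $b$ be a smooth function with support in $(1/2, 3/2)$, equal to $1$ on $[3/4, 5/4]$.
Let $G_n$ be the function \eqref{eqn:block} used at stage $n$ in the proof of Proposition~\ref{pro:torus}.
The function $G_n \cdot b (K_{r_n})$ is supported in the compact set $W \cap \{ 2/5 \le \tau \le 3/2 \}$, and is smooth on $\R^4$.
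Denote its time-one map by $\psi_n$, and put $\Phi_n = \psi_1 \circ \cdots \circ \psi_n$.

The Hamiltonian vector field of this function is $O (Q_n^{-1/2})$ in the $C^k$-norm.
By increasing $Q_n$ at each stage, we may thus assume that $\sum \epsilon_n < 1/10$, and that the maps $\Phi_n^{\pm 1}$ converge in $C^k$.
The limit $\Phi$ of the $\Phi_n$ is a $C^k$-diffeomorphism, equal to the identity outside $W$.

The flow of $G_n \cdot b (K_{r_n})$ preserves $K_{r_n}$, so $\psi_n = \hat g_n$ on $W \cap \{ |K_{r_n} - 1| < 1/4 \}$.
Start at a point of $W \cap \{ K_\nu = 1 \}$, and apply $\hat g_n, \ldots, \hat g_1$ in turn.
Initially $9/10 < \tau \le 1$, and $\tau$ changes by less than $1/10$ in total.
Since $0 < r_j z < 1/10$ on $W$, every intermediate point satisfies $|K_{r_j} - 1| < 1/4$ for all $j$.
Hence $\Phi_n = \hat h_n$ on $W \cap \{ K_\nu = 1 \}$.
By \eqref{eqn:hamiltonians}, the image of this set under $\Phi_n$ is the graph $\tau = 1 - H_n$ over $A$.
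Passing to the limit,
\begin{equation} \label{eqn:graph}
	\Phi \big( W \cap \{ K_\nu = 1 \} \big) = W \cap \{ \tau = 1 - H \}.
\end{equation}

\emph{Step 2. The hypersurface $\Sigma$.}
Take $P$ as in Section~\ref{sec:reeb}, extended by $\nu z$ for $z \ge R$.
The set $\Sigma_0 = \{ \tau = 1 - P (z) \}$ is a smooth three-sphere.
It agrees with an ellipsoid where $z \ge z_0$.
The restriction of $\tau \, dt + z \, d\theta$ to $\Sigma_0$ is the form $\lambda_0$ of Section~\ref{sec:reeb}, for $M = S^3$ and $\alpha_0$ the contact form of that ellipsoid.
Perform the rest of that construction on $\Sigma_0$, with $U = \Sigma_0$.
This gives $\alpha$, $\lambda = \lambda_0 + \eta$, $\lambda'$, and $Y$.

Choose a vector field transverse to $\Sigma_0$ that equals $\tau \partial_\tau$ on $\{ z \le R \}$.
Use its flow to define a tubular neighborhood of $\Sigma_0$, with projection $\pi$.
The part of this neighborhood in $W$ is exactly $\pi^{-1} (A)$.
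Let $\tilde \eta$ be the product of $\pi^* \eta$ with a fixed cutoff function equal to $1$ near $\Sigma_0$.
Then $\tilde \eta$ has compact support and vanishes on $W$.

If $f$ is small enough, the forms $\Omega + s \, d \tilde \eta$, $0 \le s \le 1$, are symplectic.
Moser's argument gives a diffeomorphism $\sigma$ of $\R^4$ with $\sigma^* \Omega = \Omega + d \tilde \eta$.
It fixes $W$ pointwise, because the Moser vector field vanishes wherever $\tilde \eta$ does.
Put $\Sigma = \sigma (\Sigma_0)$.
Under the identification given by $\sigma$, the restriction of $\Omega$ to $\Sigma$ is $d\lambda$.
The form $\alpha$ is adapted to its kernel, so $\Sigma$ is stable.

\emph{Step 3. The image.}
We have $\Sigma \cap W = W \cap \{ K_\nu = 1 \}$.
By \eqref{eqn:graph}, $\Phi (\Sigma)$ arises from $\Sigma$ by replacing the graph of $1 - \nu z$ over $A$ with the graph of $1 - H$.
These functions agree to infinite order along $\partial A$, so $\Phi (\Sigma)$ is a smooth hypersurface.
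Identify it with $\Sigma$ by the projection along $\partial_\tau$ in $W$, and by the identity elsewhere.
The restriction of $\Omega$ becomes $d\lambda'$, whose kernel is spanned by $Y$.
We have shown that $Y$ has no smooth adapted form.
Hence $\Phi (\Sigma)$ is not stable.
\end{proof}

\section{Flows topologically conjugate to isometric flows} \label{sec:isometric}
This section uses the familiar fact that a conjugacy to a Liouville rotation can be singular; compare \cite{arnold:sd61}.
On the unit sphere of $\C^2$, let $t$ and $\theta$ be as in Section~\ref{sec:hypersurfaces}, and let $z = |w_2|^2 \in [0,1]$.
The field $X_\nu = \partial_t + \nu \, \partial_\theta$ generates the linear flow of Theorem~\ref{thm:isometric}.
For $\nu > 0$ it is a nowhere vanishing Killing field.
Dividing the round metric by $|X_\nu|^2$ makes it a unit Killing field, so it is geodesible.

\begin{prop} \label{pro:singular}
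For some irrational $\nu \in (0,1)$, the flow of $X_\nu$ is topologically conjugate to the flow of a smooth vector field $Y$ that has no absolutely continuous invariant probability measure.
\end{prop}

\begin{proof}
Let $I_n$ and $\chi_n$ be as in Section~\ref{sec:torus}, now for the interval $(0,1)$.
Again we construct $h_n = g_1 \circ \cdots \circ g_n$, numbers $\delta_n$, and nested intervals $J_n$, with $r_n$ a rational interior point of $J_{n - 1}$.
Given $Q$ with $Q r_n \in \Z$, put $x = Q (\theta - r_n t) \in \R / \Z$.
Let $g_n$ be the time-$s$ map of the vector field
	\[ - Q^{-1} \chi_n (z) \sin (2 \pi x) \, \partial_\theta. \]
It commutes with the flow of $X_{r_n}$.
For every $s$, it preserves $t$ and $z$ and changes $\theta$ by at most $1 / Q$.
So we can choose $Q$, independently of $s$, such that
	\[ d_{C^0} (h_n^{\pm 1}, h_{n - 1}^{\pm 1}) \le 2^{-n} \min_{j < n} \delta_j. \]

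Let $B_n = \{ z \in I_n, \ |x| \le 1/4 \}$.
As $s \to \infty$, the set $g_n (B_n)$ shrinks to the surface $\{ x = 0 \}$.
Choose $s$ with $\vol (h_n (B_n)) < 2^{-n}$.
Then choose $\delta_n$ so that the closed $\delta_n$-neighborhood $E_n$ of the compact set $h_n (B_n)$ still has volume less than $2^{-n}$.
Finally, note that
	\[ (h_n)_* X_\nu - (h_{n - 1})_* X_\nu = (\nu - r_n) \, (h_{n - 1})_* \big( (g_n)_* \partial_\theta - \partial_\theta \big). \]
Choose $J_n \subset J_{n - 1}$ so that this field has $C^n$-norm at most $2^{-n}$ for $\nu \in J_n$, and so that $J_n$ misses the $n$-th rational.

For $\nu \in \bigcap J_n$, the fields $(h_n)_* X_\nu$ converge in $C^\infty$ to a field $Y$.
The maps $h_n$ converge to a homeomorphism $h$ that conjugates the two flows, and $h (B_n) \subset E_n$.

Suppose $m$ is an absolutely continuous invariant probability measure for $Y$.
The measure $m' = (h^{-1})_* m$ is invariant under $X_\nu$.
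Since $\nu$ is irrational, it is invariant under all translations in $t$ and $\theta$.
It gives no mass to the two circles $\{ z = 0 \}$ and $\{ z = 1 \}$, because $h$ fixes them.
Therefore
	\[ m (E_n) \ge m' (B_n) = \tfrac{1}{2} \, m' (\{ z \in I_n \}) \longrightarrow \tfrac{1}{2}. \]
But $\vol (E_n) \to 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isometric}]
Let $Y$ be as in Proposition~\ref{pro:singular}, with flow $\phi^s$.
It has no zeros, since its flow has no fixed points.
By Lemma~\ref{lem:metric}(2), it suffices to exclude an adapted form $\beta$ of class $C^1$.
For such a form, Cartan's formula gives
	\[ (\phi^s)^* \beta - \beta = d \int_0^s \beta (Y) \circ \phi^u \, du, \]
so $d\beta$ is invariant under the flow.
There is a unique continuous three-form $\varpi$ with $\iota_Y \varpi = d\beta$, and it is invariant as well.
Then $|\varpi|$ is a finite absolutely continuous invariant measure, and must vanish.
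Thus $\beta$ is closed, and hence the differential of a function on $S^3$.
At a maximum of that function we get $\beta (Y) = 0$, a contradiction.
\end{proof}

\section{Higher-dimensional foliations} \label{sec:higher}
The \emph{characteristic form} $\zeta$ of an oriented $p$-dimensional foliation and a metric is the volume form of the leaves, extended by orthogonal projection.
By H.~Rummler's formula \cite{rummler:qns79}, the leaves are minimal if and only if $d\zeta (v_1, \ldots, v_p, \cdot) = 0$ whenever $v_1, \ldots, v_p$ are tangent to a leaf.

\begin{proof}[Proof of Corollary~\ref{cor:taut}]
The case $q = 1$ is due to Sullivan \cite{sullivan:hcf79}.
Such a foliation fails to be taut precisely when some nonempty finite union of compact leaves bounds a domain, with the coorientation pointing inward everywhere or outward everywhere.
This condition is preserved by homeomorphisms.

Let $q \ge 2$, and take $M$, $X$, $Y$, and $h$ from Theorem~\ref{thm:euler}.
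On $M \times T^{p - 1} \times T^{q - 2}$, let $\mathcal F_X$ be the foliation whose leaves are the products of an orbit of $X$ with $T^{p - 1}$ and a point.
Define $\mathcal F_Y$ in the same way.
The volume preserving map $h \times \id$ takes $\mathcal F_X$ to $\mathcal F_Y$, and the leaves of $\mathcal F_X$ are totally geodesic for a product metric.

Suppose the leaves of $\mathcal F_Y$ are minimal for a metric of class $C^{k + 2}$, with characteristic form $\zeta$.
Restrict $\zeta$ to $M \times T^{p - 1} \times \{ \text{pt} \}$, and define a one-form on $M$ by
	\[ \beta (v) = \int_{T^{p - 1}} \zeta (v, \partial_1, \ldots, \partial_{p - 1}), \]
where the $\partial_i$ are the coordinate fields of the torus.
Then $\beta (Y) > 0$.
Integration along a closed fiber commutes with $d$, so
	\[ d\beta (Y, v) = \int_{T^{p - 1}} d\zeta (Y, v, \partial_1, \ldots, \partial_{p - 1}) = 0. \]
Thus $\beta$ is an adapted form of class $C^{k + 2}$, which was excluded in Section~\ref{sec:reeb}.
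\end{proof}

The same argument applies to the flows of Theorem~\ref{thm:isometric}.
It gives, for all $p \ge 1$ and $q \ge 2$, a taut Riemannian foliation that is homeomorphic to a smooth foliation whose leaves are not minimal for any metric of class $C^1$.
So in the invariance theorem of \cite{elkacimi:tib93}, it is necessary to assume that both foliations are Riemannian.
We do not know whether metrics of class $C^1$ can also be excluded when the conjugacy preserves volume.

\end{document}
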